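\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\Large\bfseries $R(D^{(*)})$ and the total $B_c$ width\\
in a general two Higgs doublet model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In view of the persisting excess in $R(D^{(*)})$, we reconsider how large these ratios can be
in a general two Higgs doublet model (2HDM). The answer is set by the $B_c$ lifetime, which has
been imposed as a limit on ${\rm BR}(B_c^-\to\tau^-\bar\nu)$ alone. We show that this treatment
is incomplete. The same charged Higgs boson induces the annihilation $B_c^-\to\bar cs$, which
has no helicity suppression and is enhanced by color and by QCD running. We calculate this
width and obtain the allowed region of $R(D)$ and $R(D^*)$ in closed form. In the usual scenario
with the coupling $\rho_u^{tc}$, the region is strictly smaller than found before. Three
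published points that explain $R(D^{(*)})$ together with $b\to sl^+l^-$ data need annihilation
widths of $1.7$ to $2.0$ times the measured total width, and are excluded. If $R(D)$ and $R(D^*)$
are each within $1\sigma$ of their averages and $m_{H^+}\le400$~GeV, the charm loop gives at most
about half of the favored shift of $C_9$. We also estimate the available width without using the
charm mass to normalize charm decay, and find $50\%$ in place of $63\%$. At the measured $R(D)$,
the largest $R(D^*)$ then falls from $0.284$ to $0.277$ for small $\rho_u^{tc}$, and to $0.259$
for $|\rho_u^{tc}|=0.42$ and $m_{H^+}=200$~GeV.
\end{abstract}

\maketitle

\section{Introduction}

The standard model (SM) predicts that the three charged leptons have the same weak interactions.
This is tested by
\begin{align}
R(D^{(*)})=\frac{{\rm BR}(\bar B\to D^{(*)}\tau^-\bar\nu)}{{\rm BR}(\bar B\to D^{(*)}l^-\bar\nu)},
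\qquad l=e,\mu .
\end{align}
As shown in Table~\ref{status}, both averages remain above the SM values. Data on
$b\to sl^+l^-$ also prefer a lepton universal shift of a Wilson coefficient,
$\Delta C_9=-0.95\pm0.13$ in the fit of Ref.~\cite{C9fit}.

\begin{table}[h]
\begin{tabular}{|c|c|c|}\hline
 & $R(D)$ & $R(D^*)$\\ \hline\hline
Average & $0.358\pm0.024$ & $0.281\pm0.011$\\
SM & $0.296\pm0.004$ & $0.254\pm0.005$\\ \hline
\end{tabular}
\caption{HFLAV values, as quoted in Ref.~\cite{averages}.}
\label{status}
\end{table}

A charged Higgs boson with a top--charm Yukawa coupling $\rho_u^{tc}$ can raise both
ratios~\cite{CGK}. It also enhances $B_c^-\to\tau^-\bar\nu$, so the $B_c$ lifetime limits the
effect~\cite{LYZ,AGM}. Iguro and Tobe~\cite{IT} determined how large $R(D^{(*)})$ can be in a
general two Higgs doublet model (2HDM) for ${\rm BR}(B_c^-\to\tau^-\bar\nu)\le30\%$ and $10\%$.
These limits were later found to be too strong~\cite{Blanke,AG}. The value now used in this model
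is $63\%$, with which the data can be explained~\cite{revival}. Searches for $\tau\nu$
resonances then require $m_{H^+}\lesssim400$~GeV~\cite{IOT}.

For such a light boson, a large $\rho_u^{tc}$ also generates $\Delta C_9$ through a charm
loop~\cite{IO}. A common explanation of the two anomalies has therefore been studied in
Refs.~\cite{Kumar,coup,CI,Athron}. The underlying $b\to c\bar cs$ operator, with its effects on
$C_9$, $b\to s\gamma$ and $B_s$ lifetime observables, was analyzed in Ref.~\cite{JKLL}.

This operator also annihilates the two quarks of the $B_c$ meson. Hadronic annihilation is a
well known part of the SM width~\cite{BB,AG,DMN}, but to our knowledge its charged Higgs
contribution has not been included in studies of $R(D^{(*)})$. We find that it can be several
times larger than the $\tau\bar\nu$ width. Our main result is Eq.~(\ref{master}), which replaces
the usual limit on ${\rm BR}(B_c^-\to\tau^-\bar\nu)$. A second result is a smaller estimate of the
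width available for new physics. That estimate relies on uncertainties which we assign, so we keep
it separate, and all our exclusions use the limit of $63\%$.

Section II fixes the model and the effective interactions. In section III we give the decay rates.
In section IV we derive the allowed region of $R(D^{(*)})$ and its relation to $C_9$.
Section V describes a consequence for the LHC, and section VI is a summary.

\section{General two Higgs doublet model}

We use the Higgs basis and the notation of Ref.~\cite{IT}. The doublet without a vacuum
expectation value has Yukawa matrices $\rho_u$, $\rho_d$ and $\rho_e$. With neutrinos in the
flavor basis, the charged Higgs interaction is
\begin{align}
{\cal L}=H^+J+{\rm h.c.},\qquad
J=\bar u\,(UP_L-V\rho_dP_R)\,d-\bar\nu\rho_eP_Re,\qquad U\equiv\rho_u^\dagger V,
\end{align}
where $V$ is the CKM matrix. We allow arbitrary complex $\rho_u^{ic}$ $(i=u,c,t)$ and
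$\rho_e^{k\tau}$ $(k=e,\mu,\tau)$. The couplings $\rho_u^{it}$ do not enter at tree level.
The other entries of $\rho_u$ and $\rho_e$ are taken to vanish. We also set $\rho_d=0$, except in
section IV~C.

Integrating out $H^+$ gives ${\cal H}=-J^\dagger J/m_{H^+}^2$, which contains
\begin{align}
{\cal H}\supset2\sqrt2G_{\rm F}V_{cb}\,(\bar cP_Lb)
\left[\sum_kC_k\,(\bar\tau P_L\nu_k)+V_{cs}^*\,C_h\,(\bar sP_Rc)\right].
\label{Heff}
\end{align}
Each bilinear is a color singlet. At $\mu_b=4.18$~GeV the coefficients are
\begin{align}
C_k=\eta\,\frac{v^2}{2m_{H^+}^2}\frac{U_{cb}\,\rho_e^{k\tau*}}{V_{cb}},\qquad
C_h=-\eta^2\,\frac{v^2}{2m_{H^+}^2}\frac{U_{cb}U_{cs}^*}{V_{cb}V_{cs}^*},\qquad
\eta=\left[\frac{\alpha_s(\mu_b)}{\alpha_s(m_{H^+})}\right]^{12/23},
\label{coeff}
\end{align}
with $v=246.2$~GeV. The four-quark operator is $Q_4^c$ of Ref.~\cite{JKLL}. At leading logarithmic
order it runs like the square of a quark mass and does not generate its color-crossed
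partner~\cite{BMU,JKLL}. This gives the factor $\eta^2\simeq2.2$. We neglect its small mixing
into QCD penguin operators. Numerical inputs are listed in Appendix B.

\section{$\bar B\to D^{(*)}\tau^-\bar\nu$ and $B_c$ annihilation in a general 2HDM}

\subsection{$\bar B\to D^{(*)}\tau^-\bar\nu$}

Only the $\nu_\tau$ amplitude interferes with the SM. The rates therefore depend on
\begin{align}
x={\rm Re}\,C_\tau,\qquad y=\sum_k|C_k|^2\ge x^2 .
\end{align}
We write $R(D)=(1+\delta_D)R(D)_{\rm SM}$, and similarly for $D^*$. From Ref.~\cite{IKW},
\begin{align}
\delta_D=1.49\,x+1.01\,y,\qquad \delta_{D^*}=-0.11\,x+0.04\,y .
\label{RD}
\end{align}
The coefficients for $D^*$ have an uncertainty of about $10\%$.

\subsection{$B_c^-\to\tau^-\bar\nu$}

Let $M$, $P$ and $f$ be the mass, momentum and decay constant of the $B_c$ meson. The axial Ward
identity relates the two matrix elements
\begin{align}
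\langle0|\bar c\gamma^\mu P_Lb|B_c^-\rangle=-\frac i2fP^\mu,\qquad
\langle0|\bar cP_Lb|B_c^-\rangle=\frac i2f\,m_\tau\chi,\qquad
\chi\equiv\frac{M^2}{m_\tau(m_b+m_c)}\simeq4.35 .
\label{ME}
\end{align}
The amplitude for $\tau^-\bar\nu_k$ is
\begin{align}
{\cal A}_k=-2\sqrt2G_{\rm F}V_{cb}\,\frac i2fm_\tau\,(\delta_{k\tau}-\chi C_k)\,
\langle\tau\bar\nu_k|\bar\tau P_L\nu_k|0\rangle .
\label{Atau}
\end{align}
Summing over $k$ gives the known result
\begin{align}
B_\tau\equiv{\rm BR}(B_c^-\to\tau^-\bar\nu)=B_0\,(1-2\chi x+\chi^2y),\qquad B_0=0.022 .
\label{Btau}
\end{align}

\subsection{$B_c^-\to\bar cs$}

We now add the SM current--current and QCD penguin operators to Eq.~(\ref{Heff}). After a Fierz
transformation, the terms made of two color singlets are
\begin{align}
{\cal H}=2\sqrt2G_{\rm F}V_{cb}V_{cs}^*\left[(a_1+a_4)(\bar c\gamma^\mu P_Lb)(\bar s\gamma_\mu P_Lc)
+(C_h-2a_6)(\bar cP_Lb)(\bar sP_Rc)\right].
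\end{align}
Here $a_1=1.028$, $a_4=-0.023$ and $a_6=-0.031$ are the usual SM combinations (Appendix B).

The inclusive annihilation rate is the absorptive part of a forward amplitude with a closed
$\bar cs$ loop. For singlet operators, a single gluon joining this loop to the initial quarks
gives ${\rm Tr}\,T^a=0$. The $|C_h|^2$ term therefore factorizes up to $O(\alpha_s^2)$.
The color octet parts of the SM operators interfere with $C_h$ first at $O(\alpha_s)$, and we
neglect them.

For $m_s=0$ and any hadronic state $X$ of momentum $P$, the equations of motion give
\begin{align}
P^\mu\langle X|\bar s\gamma_\mu P_Lc|0\rangle=-m_c\langle X|\bar sP_Rc|0\rangle .
\end{align}
Together with Eq.~(\ref{ME}), this shows that all contributions contain the same matrix element:
\begin{align}
{\cal A}_X&=2\sqrt2G_{\rm F}V_{cb}V_{cs}^*\,\frac i2fm_\tau\,(a+\chi C_h)\,
\langle X|\bar sP_Rc|0\rangle,\label{Ahad}\\
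a&=(a_1+a_4)\frac{m_c}{m_\tau}-2a_6\chi=0.52+0.27=0.79 .
\end{align}

The sum over $X$ is the spectral function of a scalar current at $M^2\simeq39~{\rm GeV}^2$.
This is far above the $D_s$ resonances, so we use perturbation theory:
\begin{align}
\sum_X(2\pi)^4\delta^4(P-p_X)\,|\langle X|\bar sP_Rc|0\rangle|^2
&=\frac{3M^2}{8\pi}\left(1-\frac{m_c^2}{M^2}\right)^2K,\\
K&=1+\frac{\alpha_s(\mu_b)}{\pi}\left(\frac{17}3+2\ln\frac{\mu_b^2}{M^2}\right)=1.29 .
\end{align}
The factor $K$ is the massless correction familiar from Higgs decay to quarks~\cite{BL}.
Since $\chi C_h$ runs like one quark mass, the logarithm in $K$ cancels the scale dependence of
$|\chi C_h|^2$ at this order. The corresponding sum for the lepton pair in Eq.~(\ref{Atau}) is
$(M^2/8\pi)(1-m_\tau^2/M^2)^2$. Dividing the two rates, we obtain
\begin{align}
{\rm BR}(B_c^-\to\bar cs)=B_0\,h\,|a+\chi C_h|^2,\qquad
h=3|V_{cs}|^2K\,\frac{(1-m_c^2/M^2)^2}{(1-m_\tau^2/M^2)^2}=4.16 .
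\label{Bcs}
\end{align}
No hadronic parameter is needed beyond those in $B_0$. Throughout, a branching ratio means a
partial width divided by the measured total width.

For $C_h=0$, Eq.~(\ref{Bcs}) gives $0.057$, or $0.11~{\rm ps}^{-1}$. This is comparable with the
SM values of $0.08$--$0.16~{\rm ps}^{-1}$ in Refs.~\cite{BB,AG}. The change caused by the charged
Higgs boson is
\begin{align}
\Delta B_h=B_0h\left(2a\chi\,{\rm Re}\,C_h+\chi^2|C_h|^2\right)
=0.63\,{\rm Re}\,C_h+1.73\,|C_h|^2 .
\label{DB}
\end{align}

The same operator also changes the spectator decay $b\to c\bar cs$ and the Pauli interference.
Appendix A shows that, at leading order, these effects are below $7\%$ of $\Delta B_h$ for positive
$C_h$. We omit them. We also omit $B_c^-\to\bar cd$, which cannot lower the width by more than its
SM share of about $0.003$. The main uncertainties of Eq.~(\ref{DB}) come from higher orders in QCD
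and from $f^2|V_{cb}|^2$. Below we test our conclusions by reducing $\Delta B_h$ by $30\%$.

\section{$R(D^{(*)})$ in the general 2HDM}

\subsection{Constraint from the $B_c$ lifetime}

Let $B_{\max}$ be the largest fraction of the measured width that is left after all SM channels
other than $\tau\bar\nu$ are subtracted. Earlier studies imposed $B_\tau\le B_{\max}$. The correct
condition is
\begin{align}
B_\tau+\Delta B_h\le B_{\max}.
\label{budget}
\end{align}

\subsubsection{Allowed region}

Equations~(\ref{RD}) and (\ref{Btau}) are linear in $x$ and $y$. Solving Eq.~(\ref{RD}) gives
\begin{align}
x=0.234\,\delta_D-5.92\,\delta_{D^*},\qquad y=0.644\,\delta_D+8.73\,\delta_{D^*},
\label{xy}
\end{align}
and hence $B_\tau=0.022+0.223\,\delta_D+4.77\,\delta_{D^*}$. Equation~(\ref{budget}) becomes
\begin{align}
\boxed{\;0.223\,\delta_D+4.77\,\delta_{D^*}+0.63\,{\rm Re}\,C_h+1.73\,|C_h|^2
\le B_{\max}-0.022\;}
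\label{master}
\end{align}
for all phases and all lepton flavor violating couplings $\rho_e^{k\tau}$.

Conversely, take any $\delta_D$, $\delta_{D^*}$ and $C_h$ that satisfy Eq.~(\ref{master}) and
$y\ge x^2$. For any $U_{cb}\ne0$, we can choose $\rho_e^{\tau\tau}$ so that
$C_\tau=x+i\sqrt{y-x^2}$, and choose $U_{cs}$ to give $C_h$. These two conditions thus describe
the whole region allowed by the lifetime. Other measurements can reduce it further.

\subsubsection{Size of $B_{\max}$}

The measured width is $1.961(35)~{\rm ps}^{-1}$. The $\overline{\rm MS}$ prediction of
Ref.~\cite{AG} is $(1.51\pm0.39)~{\rm ps}^{-1}$, and lowering it by two standard deviations
reproduces $B_{\max}=0.63$. The large error reflects the factor $m_c^5$ in the charm decay width
$\Gamma_c$. An update of the absolute prediction is given in Ref.~\cite{DMN}, and
Ref.~\cite{AG2} removes the leading term by using $D$ and $B$ lifetimes. Here we normalize
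$\Gamma_c$ to the semileptonic decays of the $B_c$ itself:
\begin{align}
\Gamma_c=\kappa\,\Gamma_e,\qquad \Gamma_e\equiv\Gamma\big(c\to(s,d)\,e\nu\ {\rm in}\ B_c\big).
\end{align}
The inputs are as follows.
\begin{enumerate}
\item The factor $m_c^5$ cancels in $\kappa$. In the three mass schemes of Ref.~\cite{AG},
$\Gamma_c$ ranges from $1.1$ to $1.8~{\rm ps}^{-1}$, while $\kappa$ stays between $6.7$ and $7.2$.
Ref.~\cite{BB} gives $7.6$. We take $\kappa=7\pm1$. Its $2\sigma$ lower end is the free quark
value $5$. Leading logarithms can only raise that value, because $\kappa=2+2c_+^2+c_-^2$ and the
Wilson coefficients obey $c_+^2c_-=1$.

\item $\Gamma_e$ is at least the sum of the rates to $B_{s,d}$ and $B^*_{s,d}$. Lattice QCD gives
$0.0262(12)~{\rm ps}^{-1}$ for $B_s$ and $0.00165(10)~{\rm ps}^{-1}$ for $B_d$~\cite{HPQCD}.
Heavy quark spin symmetry~\cite{JLMS} applied to these form factors gives vector modes larger by a
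factor $2.4$~\cite{CDL}. We assign $25\%$ to this factor for symmetry breaking. The sum is then
$(0.095\pm0.017)~{\rm ps}^{-1}$.

\item The $b$ decay width equals the $B^0$ width, $0.66~{\rm ps}^{-1}$, up to corrections of order
$1/m_b^2$ and higher. These lower it by about $5\%$~\cite{BB}. We take
$(0.63\pm0.05)~{\rm ps}^{-1}$.

\item SM hadronic annihilation and Pauli interference add up to between $0.01$ and
$0.14~{\rm ps}^{-1}$ in Refs.~\cite{BB,AG}. We take $(0.05\pm0.05)~{\rm ps}^{-1}$.
\end{enumerate}
With errors added in quadrature, the total is $(1.35\pm0.17)~{\rm ps}^{-1}$. It leaves a fraction
$0.31\pm0.09$ of the measured width. At two standard deviations we obtain
\begin{align}
B_{\max}\simeq0.50 .
\label{B50}
\end{align}
This is an estimate. It assumes that the heavy quark expansion describes the ratio $\kappa$,
and the errors in items 1--4 are largely our own assignments.

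\subsection{Scenario (A): non-zero $\rho_u^{tc}$ and $\rho_e^{k\tau}$}

This case contains Scenarios (1) and (3) of Ref.~\cite{IT} and the setups of
Refs.~\cite{revival,Kumar,coup}. Here $U_{cb}U_{cs}^*=|\rho_u^{tc}|^2V_{tb}V_{ts}^*$.
CKM unitarity gives $V_{tb}V_{ts}^*=-V_{cb}V_{cs}^*$ to about $2\%$, so
\begin{align}
C_h=\eta^2\,\frac{v^2|\rho_u^{tc}|^2}{2m_{H^+}^2}>0 .
\label{ChA}
\end{align}
The small factor $V_{ts}$ drops out, because the SM amplitude has an equally small factor $V_{cb}$.
The interference is constructive for every phase of $\rho_u^{tc}$. Hence the upper limit on
$R(D^*)$ is strictly lower than that from $B_\tau\le B_{\max}$, whatever the value of $B_{\max}$.
The constraint also ceases to be a function of the products
$\rho_u^{tc}\rho_e^{k\tau}/m_{H^+}^2$ alone.

\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|c|}\hline
$C_h$ & $0$ & $0.1$ & $0.2$ & $0.3$ & $0.4$\\
$|\rho_u^{tc}|$ for $m_{H^+}=200$ GeV & $\to0$ & $0.25$ & $0.35$ & $0.42$ & $0.49$\\
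$\Delta B_h$ & $0$ & $0.08$ & $0.20$ & $0.34$ & $0.53$\\ \hline\hline
$B_{\max}=0.63$ & $0.284$ & $0.280$ & $0.273$ & $0.266$ & $0.256$\\
$B_{\max}=0.50$ & $0.277$ & $0.273$ & $0.267$ & $0.259$ & --\\
$B_{\max}=0.30$ & $0.266$ & $0.262$ & $0.256$ & -- & --\\ \hline
\end{tabular}
\caption{The last three rows give the largest $R(D^*)$ at $R(D)=0.358$, from Eq.~(\ref{master})
with central inputs. A dash means that no solution exists. The earlier treatment gives the
$C_h=0$ column for every $\rho_u^{tc}$.}
\label{ceiling}
\end{table}

Table~\ref{ceiling} shows the result. For the heavier boson considered in Ref.~\cite{IT} the
correction is mild: $\rho_u^{tc}=0.4$ and $m_{H^+}=500$~GeV give $\Delta B_h=0.03$. For the light
boson now required by the LHC it can remove the whole enhancement.

Equation~(\ref{master}) also limits $C_h$. The central values in Table~\ref{status} need
$B_\tau=0.58$. If both ratios are no more than $1\sigma$ below them, that is $R(D)\ge0.334$ and
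$R(D^*)\ge0.270$, then $B_\tau\ge0.35$. For $B_{\max}=0.63$ we find
\begin{align}
{\rm Re}\,C_h\le
\begin{cases}
0.45 & \text{for any }R(D^{(*)}),\\
0.26 & \text{for }R(D)\ge0.334,\ R(D^*)\ge0.270,\\
0.07 & \text{for the central values}.
\end{cases}
\label{Chlimit}
\end{align}
At $m_{H^+}=200$~GeV these limits mean $|\rho_u^{tc}|\le0.52$, $0.39$ and $0.21$.
If $\Delta B_h$ is reduced by $30\%$, the three limits on ${\rm Re}\,C_h$ become $0.56$, $0.33$
and $0.10$.

\begin{table}[h]
\begin{tabular}{|c|c|c||c|c|c|c|}\hline
Point & $m_{H^+}$ [GeV] & $|\rho_u^{tc}|$ & $C_h$ & $B_\tau$ & $\Delta B_h$ & Sum\\ \hline\hline
Best fit of Ref.~\cite{Kumar} & 200 & 0.659 & 0.72 & 0.48 & 1.36 & 1.8\\
Best fit of Ref.~\cite{Kumar} & 250 & 0.784 & 0.67 & 0.49 & 1.21 & 1.7\\
BM3 of Ref.~\cite{CI} & 130 & 0.47 & 0.82 & 0.28 & 1.68 & 2.0\\ \hline
\end{tabular}
\caption{Published points, evaluated with our inputs. The first two have
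$|\rho_e^{\tau\tau}|=0.052$ and $0.068$, with phase $2\pi/3$. The third has
$\rho_e^{\tau\tau}=-0.01(1\pm1.8i)$, $\rho_e^{\mu\tau}=0.01$ and $\rho_e^{e\tau}=0.006$.}
\label{points}
\end{table}

Table~\ref{points} lists three points that were found to satisfy the constraints from
$B_c^-\to\tau^-\bar\nu$, $B_s$ mixing and $b\to s\gamma$. At each of them, annihilation alone
exceeds the measured total width. Their exclusion is therefore independent of the disputed
spectator widths. The sums stay above one even if $\Delta B_h$ is halved.

\subsection{Scenario (B): general $\rho_u^{ic}$ and non-zero $\rho_d$}

With $\rho_u^{cc}$ and $\rho_u^{uc}$ included,
$U_{cs}=\rho_u^{tc*}V_{ts}+\rho_u^{cc*}V_{cs}+\rho_u^{uc*}V_{us}$ is independent of $U_{cb}$.
Then $C_h$ is an arbitrary complex number. Equations~(\ref{master}) and (\ref{Chlimit}) still hold,
the latter because $|C_h|\ge|{\rm Re}\,C_h|$.

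The new term can now be tuned away by setting $U_{cs}=0$. It can even be negative, but
Eq.~(\ref{Bcs}) shows that $\Delta B_h\ge-0.057$, with equality at $C_h=-a/\chi=-0.18$.
For every choice of $\rho_u^{ic}$, the $C_h=0$ entries of Table~\ref{ceiling} can thus be exceeded
by at most $0.003$. We will see below that negative $C_h$ shifts $C_9$ in the disfavored direction.

For $\rho_d\neq0$, charged Higgs exchange in $\bar B\to D^*\tau^-\bar\nu$ and in $B_c$ annihilation
still involves only the pseudoscalar $\bar cb$ current. In these processes we replace $U_{cb}$ by
$U_{cb}+(V\rho_d)_{cb}$ in Eq.~(\ref{coeff}).\footnote{This gives a check of the sign in
Eq.~(\ref{Ahad}). In Landau gauge the tree level SM amplitude is Goldstone exchange. It follows
from replacing $\rho_f$ by the SM Yukawa matrices and $m_{H^+}^2$ by $-M^2$, with $\eta=1$.
The result is $\chi C_h=+m_c/m_\tau$, the tree level value of $a$.}
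The additional current $\bar sP_Lc$ does not interfere with $\bar sP_Rc$ for $m_s=0$, and only adds
to the width. We assume that neutral Higgs exchange and changes of the spectator widths are
negligible.

Now $R(D)$ is independent of $R(D^*)$, but a limit on $R(D^*)$ remains. Put
$z_k=\delta_{k\tau}-\chi C_k$. Then
\begin{align}
\delta_{D^*}=-\frac{0.11}{\chi}+\frac{0.04}{\chi^2}\Big(1+\sum_k|z_k|^2\Big)
+\left(\frac{0.11}{\chi}-\frac{0.08}{\chi^2}\right){\rm Re}\,z_\tau .
\end{align}
The coefficients of $\sum_k|z_k|^2=B_\tau/B_0$ and of ${\rm Re}\,z_\tau$ are both positive.
The maximum is reached for real positive $z_\tau$ and $z_e=z_\mu=0$, so
\begin{align}
\delta_{D^*}\le0.11\,t+0.04\,t^2,\qquad
t=\frac1\chi\left(\sqrt{\frac{B_{\max}-\Delta B_h}{B_0}}-1\right).
\end{align}
For $\Delta B_h=0$ and $B_{\max}=0.63$ this is the known limit, $R(D^*)\le0.292$. With
Eq.~(\ref{B50}) it becomes $0.286$ for ${\rm Re}\,C_h\ge0$ and $0.289$ for any $C_h$.

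\subsection{Effects on $b\to sl^+l^-$}

We return to $\rho_d=0$, with general $\rho_u^{ic}$. The charm loop contribution to $C_9$ comes
from the operator in Eq.~(\ref{Heff}), through $d\Delta C_9/d\ln\mu=\frac49C_h(\mu)$~\cite{JKLL}.
We insert $C_h(\mu)\propto\alpha_s(\mu)^{24/23}$ and
$d\ln\mu=-(6\pi/23)\,d\alpha_s/\alpha_s^2$, and integrate from $m_{H^+}$ to $\mu_b$:
\begin{align}
\Delta C_9=-k_9\,C_h,\qquad
k_9^{\rm LL}=\frac{8\pi}{3\alpha_s(\mu_b)}
\left[1-\left(\frac{\alpha_s(m_{H^+})}{\alpha_s(\mu_b)}\right)^{1/23}\right].
\end{align}
This gives $1.00$ for matching at $m_W$ and $1.20$ at $200$~GeV. The numerical results of
Refs.~\cite{JKLL} and \cite{Kumar} correspond to $1.00$ and $1.18$ at these scales.

The one-loop terms without the large logarithm make $k_9$ larger, and so weaken our limits.
To be conservative we include them at small dilepton mass:
\begin{align}
k_9=k_9^{\rm LL}+\frac49\ln\frac{\mu_b}{m_c(m_c)}-\frac{19}{54\,\eta^2}.
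\end{align}
Without QCD running this reproduces the photon penguin of Ref.~\cite{IT}. It is not a complete
next-to-leading logarithmic result. For $m_{H^+}\le400$~GeV we have $k_9\le1.72$ and
$k_9^{\rm LL}\le1.34$. Equation~(\ref{Chlimit}) then gives
\begin{align}
-{\rm Re}\,\Delta C_9\le
\begin{cases}
0.77\ (0.60) & \text{for any }R(D^{(*)}),\\
0.45\ (0.35) & \text{for }R(D)\ge0.334,\ R(D^*)\ge0.270,\\
0.12\ (0.10) & \text{for the central values},
\end{cases}
\end{align}
with the leading logarithmic values in parentheses.

These limits cannot be avoided by trading $\rho_u^{tc}$ for $\rho_u^{cc}$, a possibility
discussed in Refs.~\cite{CI,Athron}. The charm loop and the annihilation amplitude depend on the
same product $U_{cb}U_{cs}^*$. In particular, $\Delta C_9=-0.95$ requires
${\rm Re}\,C_h\ge0.55$ and $\Delta B_h\ge0.87$, before any width is given to $\tau\bar\nu$.
Top quark loops are a separate contribution and are not limited by this argument.

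\section{Implications at the LHC}

In Scenario (A) the new term can be expressed through the decay rates of $H^+$. Define
$r=|\rho_u^{tc}|/(\sum_k|\rho_e^{k\tau}|^2)^{1/2}$. From Eqs.~(\ref{coeff}) and (\ref{ChA}), and the
tree level widths,
\begin{align}
C_h=\eta\,|V_{cb}|\,r\sqrt y,\qquad
\frac{\Gamma(H^+\to\tau^+\nu)}{\Gamma(H^+\to c\bar b)}=\frac1{3r^2}.
\end{align}
The mass enters only through $\eta$. For $R(D)\ge0.334$ and $R(D^*)\ge0.270$, Eqs.~(\ref{xy}) and
(\ref{Chlimit}) give $y\ge0.63$ and $C_h\le0.26$. For $m_{H^+}\ge130$~GeV it follows that
$r\le5.6$, so the ratio of widths is at least $1\%$. At the points of Table~\ref{points} it is only
$0.1$--$0.3\%$. This favors the $\tau\nu$ searches with a $b$ jet proposed in Ref.~\cite{BIZ}.
We have not made a collider analysis.

\section{Summary}

We have reexamined how large $R(D^{(*)})$ can be in a general 2HDM. The charged Higgs boson
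contributes to the $B_c$ width through $\bar cs$ as well as $\tau\bar\nu$. Including both channels
gives the allowed region in Eq.~(\ref{master}).

In the usual scenario with $\rho_u^{tc}$, the new contribution is always positive and lowers the
maximum of $R(D^*)$. It excludes the three published points of Table~\ref{points} without any
assumption about the spectator decays. For general $\rho_u^{ic}$ and $m_{H^+}\le400$~GeV, it
prevents the charm loop from giving $\Delta C_9\simeq-1$ while $R(D^{(*)})$ is explained.

The model is not excluded as an explanation of $R(D^{(*)})$ alone. The hadronic term is small if
$\rho_u^{tc}/m_{H^+}$ is small or if $U_{cs}$ is tuned to zero. There the only improvement comes
from our estimate $B_{\max}\simeq50\%$, which lowers the maximum of $R(D^*)$ at the measured $R(D)$
from $0.284$ to $0.277$. A lattice calculation of the $B_c\to B_s^*$ form factors would remove the
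largest uncertainty in that estimate.

\appendix

\section{Spectator decay and Pauli interference}

Here we bound, at leading order, the other effects of $C_h$ on the $B_c$ width. The small SM penguin
coefficients are dropped.

\subsection{Spectator decay}

Consider $b(p)\to c(p_1)\,s(p_2)\,\bar c(p_3)$. The Fierz identity
$(\bar c_iP_Lb_i)(\bar s_jP_Rc_j)=-\frac12(\bar s_j\gamma^\mu P_Lb_i)(\bar c_i\gamma_\mu P_Rc_j)$
brings all operators to vector form. Summed over spins and colors, the squared amplitude is
proportional to
\begin{align}
N\,(p\cdot p_3)(p_1\cdot p_2)+\frac{|C_h|^2}{4}(p\cdot p_1)(p_3\cdot p_2)
-\frac{a_1}{2}\,{\rm Re}\,C_h\;m_c^2\,(p\cdot p_2),
\end{align}
where $N=c_1^2+c_2^2+\frac23c_1c_2=1.12$. The first two momentum structures have the same phase
space integral $I$, by the symmetry $p_1\leftrightarrow p_3$. Since $p\cdot p_{1,3}\ge m_bm_c$ and
$p_2^2=0$, their sum is at least $m_bm_c\,p\cdot p_2$. The integral of $m_c^2\,p\cdot p_2$ is
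therefore at most $2(m_c/m_b)I$.

The relative change of the rate is thus at most $[a_1(m_c/m_b)|C_h|+|C_h|^2/4]/N$. We use
$m_c/m_b\le0.3$ and a SM branching ratio of $0.07$ for this channel~\cite{BB}. The branching ratio
changes by at most $0.020|C_h|+0.016|C_h|^2$.

\subsection{Pauli interference}

In the nonrelativistic limit the produced $\bar c$ interferes with the spectator when it is at
rest. The $cs$ pair then has mass $q=m_b-m_c\simeq3.4$~GeV, and
\begin{align}
\Gamma_{\rm PI}=-8G_{\rm F}^2|V_{cb}V_{cs}|^2\,\frac{f^2M}{12}\,\frac{\Phi_2}{4m_bm_c}\,S .
\end{align}
Here $f^2M/12$ is the squared wave function at the origin and $\Phi_2\le1/(8\pi)$ is the two-body
phase space. The factor $S$ is the squared amplitude with the spins and colors of the two
antiquarks exchanged.

The color factor is $1$ for the $|C_h|^2$ term and $c_1+3c_2=0.31$ for the interference with the SM.
The spin exchange operator has unit norm, so each spin factor is bounded by the one without
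exchange. This is $2m_bm_cE_1E_2\le m_bm_cq^2/2$ for the scalar operator, where $E_{1,2}$ are the
energies of $c$ and $s$. It is at most $4m_bm_cq^2$ for the SM operator. By the Cauchy--Schwarz
inequality, the mixed factor is at most the geometric mean of the two. Hence
\begin{align}
\tau_{B_c}|\Delta\Gamma_{\rm PI}|
&\le\tau_{B_c}\frac{G_{\rm F}^2|V_{cb}V_{cs}|^2f^2Mq^2}{96\pi}
\left(|C_h|^2+4\sqrt2\times0.31\,|C_h|\right)\nonumber\\
&\le0.008|C_h|^2+0.014|C_h| .
\end{align}
The two effects together are below $0.04|C_h|+0.03|C_h|^2$. For positive $C_h$ this is less than
$7\%$ of Eq.~(\ref{DB}).

\section{Numerical inputs}

Following Ref.~\cite{IKW}, we use $m_b(\mu_b)=4.18$~GeV, $m_c(\mu_b)=0.92$~GeV, $|V_{cb}|=0.041$,
$\chi=4.35$ and $B_0=0.022$. We also use $M=6.275$~GeV, $f=0.43$~GeV, $\tau_{B_c}=0.510$~ps,
$m_\tau=1.777$~GeV, $m_c(m_c)=1.27$~GeV, $|V_{cs}|^2=0.95$, $\alpha_s(\mu_b)=0.225$ and
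$\alpha_s(m_W)=0.120$.

The leading order SM Wilson coefficients at $\mu_b$ are~\cite{BBNS}
\begin{align}
(c_1,\dots,c_6)=(1.117,\,-0.268,\,0.012,\,-0.027,\,0.008,\,-0.034),
\end{align}
and $a_1=c_1+c_2/3$, $a_4=c_4+c_3/3$, $a_6=c_6+c_5/3$. The running factors are as follows.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}\hline
$m_{H^+}$ [GeV] & 130 & 200 & 250 & 400 & 500\\ \hline
$\alpha_s(m_{H^+})$ & 0.112 & 0.106 & 0.103 & 0.097 & 0.095\\
$\eta$ & 1.44 & 1.48 & 1.50 & 1.55 & 1.57\\
$\eta^2$ & 2.07 & 2.19 & 2.26 & 2.41 & 2.46\\ \hline
\end{tabular}
\end{center}

\end{document}
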